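# Cucker–Smale particle systems and kinetic equations over infinite time: resolution into flocks, mean-field limit, and dimensionality reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the long-time behavior of the Cucker–Smale model with short-range communication, for arbitrary compactly supported data, in any dimension, and for finitely or infinitely many agents. The velocities converge in mean at a rate independent of the dimension and of the number of agents. We determine this rate, up to absolute constants, for every nonincreasing integrable Lipschitz kernel; for rapidly decaying kernels it is $t^{-2/3}$. For positive kernels, every solution resolves into at most countably many asymptotically rigid flocks and a dispersing remainder. As a consequence, the mean-field limit and the reduction of dimension by Johnson–Lindenstrauss embeddings are valid uniformly in time, without any flocking assumption. The required sample size and embedding dimension do not depend on the ambient dimension, the number of agents, or the time horizon. For short-range kernels the modulus of stability is logarithmic, and an example with five agents shows that it cannot in general be replaced by a power.

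## 1. Introduction

Models of collective behavior often involve very many agents, each described by very many parameters. Two reductions make them accessible. The mean-field limit relates a large population to a probability distribution, and hence to a moderate sample. Random linear maps, as in the Johnson–Lindenstrauss Lemma [20], reduce the number of parameters. Both reductions are usually justified by Gronwall's inequality, and therefore on bounded time intervals. The patterns one wants to predict, however, are defined by the limit $t\to\infty$.

Fornasier, Haškovec, and Vybíral [11] proposed to simulate high-dimensional interacting agents through random projections; see also [1]. Their error bound grows exponentially in time, and their embedding dimension grows with the number of agents. For kinetic equations they require the initial measure to be well approximated by few atoms, a condition called the *delayed curse of dimension*. Their main example is the Cucker–Smale system [8],
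$$\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N g(|x_i-x_j|)(v_j-v_i),\tag{1.1}$$
in which

- $N$ is the number of agents;
- $x_i,v_i\in\mathbb R^d$ are positions and velocities, and $|\cdot|$ is the Euclidean norm;
- $g$ is the communication kernel, classically $g(r)=G(1+r^2)^{-\beta}$.

The associated kinetic equation [17] is
$$\partial_t\mu+v\cdot\nabla_x\mu+\nabla_v\cdot\Big(\mu\int g(|x-y|)(w-v)\,d\mu(y,w)\Big)=0.\tag{1.2}$$
The flocking tests in [11] concern $\beta>1/2$, where consensus may fail, and rely on a heuristic stopping rule. The experiments suggest that projections retain information about the final state, which a finite-time estimate cannot explain.

The long-time theory is well developed when a single flock forms. This happens if $\int_0^\infty g=\infty$, or under a smallness condition on the data [4, 8, 16]. In that regime, Ha, Kim, and Zhang [14] proved a mean-field limit uniform in time, and Gerber and Vaes [12] obtained quantitative propagation of chaos; see also [3]. Recent work [15] treats noncompact data for a modified model, again under a flocking condition.

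Outside this regime, several clusters are known to emerge from well-prepared data [6]. On the real line, a first-order reduction gives a detailed description [13, 21], but this reduction is not available in higher dimensions [7]. For fixed $N$, velocities converge by general results on symmetric consensus systems [19], without a rate. For a continuum with general symmetric weights, their distribution converges but individual velocities need not [18]. In a related discrete model, the time needed for the interaction network to settle can be a tower of exponentials of height proportional to $\log N$ [5].

In this paper we remove the flocking assumption in every dimension. We show that all compactly supported solutions have asymptotic velocities, and we find the exact worst-case rate $\kappa(t)$ of convergence (Theorems 2.3 and 2.4). For the classical kernel, as $t\to\infty$,
$$\kappa(t)\asymp\begin{cases}t^{-1+1/(2\beta)},&1/2<\beta<3/2,\\ t^{-2/3}(\log t)^{1/3},&\beta=3/2,\\ t^{-2/3},&\beta>3/2.\end{cases}\tag{1.3}$$
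We then prove the resolution into flocks and a dispersing part (Theorem 2.5). In Section 3 we deduce that stability, propagation of chaos, and dimensionality reduction hold for all times, and we compute the final state for high-dimensional product data. Section 4 shows that the logarithmic loss in the stability and projection estimates cannot be avoided in general.

The proofs combine two quantities of known origin. The first is $x-tv$, familiar from dispersion estimates for kinetic equations [22] and from $N$-body scattering [9]. The second is the mean distance between velocities, whose monotonicity is used in [10] and is related to the ordered sums of [19]. The main new step is to show that the dissipation of the second quantity controls the growth of the first, apart from a small set of pairs of agents.

### 1.1. Standing assumptions

Throughout, $g:[0,\infty)\to[0,\infty)$ is Lipschitz and nonincreasing, with $G:=g(0)>0$. We call $g$ *short-range* if $\int_0^\infty g<\infty$, and *long-range* otherwise.

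Agents are labeled by the points of a probability space $(\Omega,P)$. For a function $u$ on $\Omega$ and independent labels $\omega_1,\omega_2,\omega_3$, write $u_i=u(\omega_i)$ and $u_{ij}=u_i-u_j$. The average over all labels is $\langle\cdot\rangle$, and the average over $\omega_j$ alone is $\langle\cdot\rangle_j$. We put
$$\|u\|:=\langle|u|\rangle .$$
The symbols $\mathbb E$ and $\mathbb P$ refer to auxiliary randomness.

We consider the general model
$$\dot x=v,\qquad \dot v=-L_av,\qquad (L_au)_1:=\langle a_{12}u_{12}\rangle_2,\qquad 0\le a_{12}=a_{21}\le g(|x_{12}|).\tag{1.4}$$
Here $x,v$ are $C^1$ curves of bounded measurable maps $\Omega\to\mathbb R^d$. The weights $a_{12}=a(t,\omega_1,\omega_2)$ are measurable, and continuous in $t$ in the supremum norm.

The *Cucker–Smale model* is the case $a_{12}=g(|x_{12}|)$, for which we write $L[x]$ instead of $L_a$. It is a locally Lipschitz equation with linear growth, so it has a unique global solution. For $N$ equally likely labels it is (1.1). In general, the law $\mu(t)$ of $(x(t),v(t))$ is the compactly supported measure solution of (1.2), and every such solution arises in this way [2].

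Symmetry of the weights gives
$$\langle w\cdot L_au\rangle=\tfrac12\langle a_{12}\,u_{12}\cdot w_{12}\rangle.\tag{1.5}$$
For $0<h\le1/G$, the operator $I-hL_a$ forms convex combinations and preserves averages, so it does not increase $\|\cdot\|$. Passing to the limit in the Euler scheme, we see that $\dot u=-L_au+f$ implies
$$\|u(t)\|\le\|u(0)\|+\int_0^t\|f(s)\|\,ds.\tag{1.6}$$
If $f=0$, the values of $u(t)$ stay in the closed convex hull of those of $u(0)$.

### 1.2. A classical flocking estimate, and the rate that replaces it

Consider a Cucker–Smale solution with $|x(0)|,|v(0)|\le R$. Then
$$|v_{12}(t)|\le V(t):=\begin{cases}2Re^{-\sigma t},&g\text{ long-range},\\ 2R,&g\text{ short-range},\end{cases}\tag{1.7}$$
with $\sigma=\sigma(g,R)>0$. We recall the argument, which goes back to [16]. Let $X(t)$ be the spatial diameter. Splitting off the constant part $g(X(t))$ of the weights gives $|v_{12}|\le U(t):=2R\exp(-\int_0^tg(X))$. The function $Y=2R+\int_0^tU$ satisfies $Y\ge X$, and hence $g(Y)\dot Y\le-\dot U$. Thus $\int_{2R}^Yg\le2R$. For long-range kernels this bounds $Y$ and proves (1.7).

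For a short-range kernel, define
$$\varphi(s):=\frac3{s^3}\int_0^sg(r)r^2\,dr,\qquad \Phi(\ell):=\int_\ell^\infty\varphi=\frac32\int_0^\infty g(r)\min\{1,r/\ell\}^2\,dr.\tag{1.8}$$
The function $\varphi$ is nonincreasing, integrable, $C^1$ on $(0,\infty)$, and at least $g$. Our rate is
$$\kappa(t):=\int_0^\infty\min\{\varphi(s),1/t\}\,ds=\min_{\ell\ge0}\Big(\frac\ell t+\Phi(\ell)\Big).\tag{1.9}$$
It is nonincreasing and tends to zero, while $t\kappa(t)$ is nondecreasing. Formula (1.3) follows from (1.8) and (1.9). Whenever $\int g(r)r^2dr<\infty$, we have $\kappa(t)\asymp t^{-2/3}$ as $t\to\infty$.

## 2. Following the agents to infinite time: asymptotic velocities and flocks

In this section $g$ is short-range, $(x,v)$ solves (1.4), and $c,C>0$ are absolute constants. We fix the notation
$$r:=|x_{12}|,\qquad z:=x-tv,\qquad Z(t):=\|z(t)\|,\qquad Q(t):=\langle|v_{12}(t)|\rangle .$$
We have
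$$\frac d{dt}\frac xt=-\frac z{t^2},\qquad v=\frac xt-\frac zt.\tag{2.1}$$
Consequently, for $0<s<t$,
$$Q(s)-Q(t)\le2\|v(s)-v(t)\|\le2\Big(\frac{Z(s)}s+\frac{Z(t)}t+\int_s^t\frac{Z(\tau)}{\tau^2}d\tau\Big).\tag{2.2}$$

### 2.1. Two dimension-free inequalities

Put $\hat v_{ij}=v_{ij}/|v_{ij}|$, with $\hat v_{ij}=0$ if $v_{ij}=0$, and define
$$\theta_{12}:=\hat v_{12}\cdot\langle\hat v_{13}-\hat v_{23}\rangle_3 .$$
In dimension one, $\theta_{12}$ measures the fraction of agents whose velocity lies between $v_1$ and $v_2$, so it is rarely small. A random projection onto a line extends this observation to every dimension.

**Lemma 2.1.** *We have $\theta_{12}\ge0$ and, for almost every $t$,*
$$-\dot Q=\langle a_{12}\theta_{12}|v_{12}|\rangle\ge\big\langle\min\{a_{12},a_{13},a_{23}\}\,|v_{12}|\big\rangle.\tag{2.3}$$
*Moreover, for every $t$ and every $\epsilon>0$,*
$$P^{\otimes2}(v_{12}\ne0,\ \theta_{12}\le\epsilon)\le64\epsilon.\tag{2.4}$$

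*Proof.* By the Cauchy–Schwarz inequality,
$$D:=v_{12}\cdot(\hat v_{13}-\hat v_{23})=(v_{13}-v_{23})\cdot(\hat v_{13}-\hat v_{23})\ge0 .$$
Hence $\theta_{12}\ge0$. The functions $t\mapsto|v_{13}|$ are uniformly Lipschitz, with derivative $\hat v_{13}\cdot\dot v_{13}$ almost everywhere. Exchanging labels gives
$$-\dot Q=-2\langle\hat v_{13}\cdot\dot v_1\rangle=2\langle a_{12}v_{12}\cdot\hat v_{13}\rangle=\langle a_{12}D\rangle,$$
which is the identity in (2.3). The function $\alpha=\min\{a_{12},a_{13},a_{23}\}$ is symmetric in all three labels. Exchanging first $1,2$ and then $1,3$, we get
$$\langle a_{12}D\rangle\ge\langle\alpha D\rangle=2\langle\alpha\,v_{12}\cdot\hat v_{13}\rangle=\langle\alpha\,(v_{12}-v_{32})\cdot\hat v_{13}\rangle=\langle\alpha|v_{13}|\rangle .$$
This proves (2.3).

Let $\xi$ be a standard Gaussian vector in $\mathbb R^d$. Let $m^\xi_{12}$ be the $P$-probability that $\xi\cdot v_3$ lies in the closed interval with endpoints $\xi\cdot v_1$ and $\xi\cdot v_2$. For fixed $\xi$ and $\omega_1$, the values of $\xi\cdot v_2$ for which $m^\xi_{12}\le\epsilon$ form an interval of mass at most $\epsilon$ on each side of $\xi\cdot v_1$. Hence
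$$P^{\otimes2}(m^\xi_{12}\le\epsilon)\le2\epsilon.\tag{2.5}$$
Since $\hat v_{ij}=\sqrt{\pi/2}\;\mathbb E[\xi\operatorname{sgn}(\xi\cdot v_{ij})]$, we also have
$$\theta_{12}=\sqrt{\pi/2}\;\mathbb E\Big[(\xi\cdot\hat v_{12})\big\langle\operatorname{sgn}(\xi\cdot v_{13})-\operatorname{sgn}(\xi\cdot v_{23})\big\rangle_3\Big]\ge\mathbb E\big[|\xi\cdot\hat v_{12}|\,m^\xi_{12}\big].$$
Suppose that $v_{12}\ne0$ and $\theta_{12}\le\epsilon$. The event $|\xi\cdot\hat v_{12}|\ge1/2$ has probability greater than $1/2$. By Markov's inequality, its intersection with $\{m_{12}^\xi>8\epsilon\}$ has probability at most $1/4$. Thus $\mathbb P(m^\xi_{12}\le8\epsilon)\ge1/4$. Averaging over such pairs and using (2.5) gives (2.4). ∎

We measure $z$ with the smoothed norm $\psi_\ell(z)=\sqrt{\ell^2+|z|^2}$. It satisfies $|\nabla\psi_\ell|\le1$ and $0\le\nabla^2\psi_\ell\le I/\ell$.

**Lemma 2.2.** *For almost every $t$ and all $\ell,K>0$,*
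$$\langle\nabla\psi_\ell(z)\cdot\dot z\rangle\le\langle r g(r)\mathbf 1_{r>\ell}\rangle+15K\ell\varphi(\ell)-\frac t{2K}\dot Q.\tag{2.6}$$

*Proof.* Since $\dot z=tL_av$, formula (1.5) shows that the left-hand side equals $\frac12\langle a_{12}\Xi\rangle$, where
$$\Xi=tv_{12}\cdot\big(\nabla\psi_\ell(z_1)-\nabla\psi_\ell(z_2)\big)=tv_{12}\cdot Hz_{12}.$$
Here $H$ is the average of the Hessian along the segment from $z_2$ to $z_1$. Thus $0\le H\le I/\ell$ and $|Hz_{12}|\le2$. From $tv_{12}+z_{12}=x_{12}$ we obtain
$$\Xi=x_{12}\cdot Hz_{12}-z_{12}\cdot Hz_{12}=tv_{12}\cdot Hx_{12}-t^2v_{12}\cdot Hv_{12}.$$
Dropping the negative terms, or completing the square, gives
$$\Xi\le\min\Big\{2r,\ \frac{tr|v_{12}|}\ell,\ \frac{r^2}{4\ell}\Big\}.\tag{2.7}$$

Pairs with $v_{12}=0$ contribute nothing. For pairs with $r>\ell$, the first bound in (2.7) gives the first term of (2.6). For pairs with $r\le\ell$ and $\theta_{12}\ge Kr/\ell$, the second bound and (2.3) give the last term.

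For the remaining pairs we use the third bound, together with
$$g(r)r^2\le\frac83\int_{r/2}^rg(s)s\,ds .$$
For such a pair and $s\in[r/2,r]$, we have $s\le\ell$ and $\theta_{12}\le2Ks/\ell$. By (2.4), these pairs contribute at most
$$\frac1{3\ell}\int_0^\ell g(s)s\,\frac{128Ks}\ell\,ds=\frac{128}9K\ell\varphi(\ell).\qquad∎$$

### 2.2. Asymptotic velocities for the general model

Our main estimate is the following. The initial velocities do not appear on its right-hand side.

**Theorem 2.3.** *Let $g$ be short-range and let $(x,v)$ solve (1.4). Then the limit $v_\infty(\omega)=\lim_{t\to\infty}x(t,\omega)/t$ exists for almost every $\omega$, and for all $t>0$,*
$$\|v(t)-v_\infty\|+\Big\|\frac{x(t)}t-v_\infty\Big\|\le C\Big(\kappa(t)+\frac{\|x(0)\|}t\Big),\tag{2.8}$$
*where $C$ is an absolute constant.*

*Proof.* Both (2.6) and the inequality $g\le\varphi$ remain true if $\varphi$ is increased. We may add $\epsilon s^{-1/2}e^{-s}$ to $\varphi(s)$, which changes $\kappa$ by $O(\epsilon)$, and let $\epsilon\to0$ at the end. We therefore assume that $\varphi$ is a $C^1$ bijection of $(0,\infty)$ with $\varphi'<0$.

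Define an increasing function $\ell(t)$ and truncated kernels $g_t$ by
$$\varphi(\ell(t))=\frac1{8t},\qquad g_t:=\min\Big\{g,\frac1{8t}\Big\}.$$
Monotonicity gives
$$g(r)\mathbf 1_{r>\ell(t)}\le g_t(r),\qquad rg_t(r)\le\int_0^\infty g_t\le\kappa(t).\tag{2.9}$$
A change of variables gives
$$\frac{\ell(T)}T+\int_T^\infty\frac{\dot\ell}t\,dt=\int_T^\infty\frac\ell{t^2}\,dt=8\int_0^\infty\min\Big\{\varphi,\frac1{8T}\Big\}\le8\kappa(T).\tag{2.10}$$

*Step 1: the size of $Z$.* Fix $T>0$ and let $Z^*=\max_{[0,T]}Z$. Apply (2.6) at time $s$ with the constant scale $\ell=\ell(T)$ and with $K=12\sqrt{T/s}$. Integrating up to $t\le T$ and using (2.9), we find
$$Z(t)\le Z(0)+46\ell(T)+T\kappa(T)-\frac1{24\sqrt T}\int_0^ts^{3/2}\dot Q(s)\,ds .$$
By (2.2), $Q(s)-Q(t)\le4Z^*/s$. Therefore
$$-\int_0^ts^{3/2}\dot Q(s)\,ds=\frac32\int_0^ts^{1/2}\big(Q(s)-Q(t)\big)\,ds\le12\sqrt T\,Z^* .$$
The last term in the bound for $Z(t)$ is thus at most $Z^*/2$. Taking the maximum over $t$ and using (2.10), we obtain
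$$Z(T)\le2\|x(0)\|+CT\kappa(T).\tag{2.11}$$

*Step 2: the effect of distant pairs.* The function $\kappa(t)/t$ need not be integrable, so (2.11) alone does not imply convergence. Fix $T'>T$ and put $J=\int_T^{T'}Z(t)t^{-2}dt$. For each pair, $tv_{12}=x_{12}-z_{12}$ implies
$$\frac rt\le\dot r+\frac{|z_{12}|}t\quad\text{for almost every }t.$$
The function $h(t,\rho)=\int_\rho^\infty g_t$ is nonnegative, locally Lipschitz, and nonincreasing in $t$. Hence $g_t(r)\dot r\le-\frac d{dt}h(t,r(t))$ almost everywhere, and so $\int_T^{T'}g_t(r)\dot r\,dt\le\kappa(T)$. Since $g_t\le1/(8t)$ and $\langle|z_{12}|\rangle\le2Z$, it follows that
$$\int_T^{T'}\frac{\langle rg_t(r)\rangle}t\,dt\le\kappa(T)+\frac J4.\tag{2.12}$$

*Step 3: integrability of $Z/t^2$.* Let $\Psi(t)=\langle\psi_{\ell(t)}(z(t))\rangle$, so that $Z\le\Psi\le Z+\ell$. Lemma 2.2 with $K=4$ gives
$$\dot\Psi\le\dot\ell+\frac{8\ell}t+\langle rg_t(r)\rangle-\frac t8\dot Q .$$
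We integrate by parts and use (2.10), (2.12), and (2.2):
$$\begin{aligned}J+\frac{Z(T')}{T'}&\le\frac{\Psi(T)}T+\int_T^{T'}\frac{\dot\Psi}t\,dt\\&\le\frac{Z(T)}T+C\kappa(T)+\frac J4+\frac14\Big(\frac{Z(T)}T+\frac{Z(T')}{T'}+J\Big).\end{aligned}$$
The terms containing $J$ and $Z(T')$ are absorbed on the left. Letting $T'\to\infty$ and using (2.11), we get
$$\int_T^\infty\frac{Z(t)}{t^2}\,dt\le C\Big(\kappa(T)+\frac{\|x(0)\|}T\Big).$$
Both assertions now follow from (2.1) and (2.11). ∎

*Remark 1.* The weights in (1.4) may depend on the velocities, on the whole configuration, or on a time-dependent graph. No connectivity is needed.

### 2.3. Optimality of the rate for every kernel

The rate $\kappa$ is attained by a one-dimensional solution in which every agent is at the threshold of escape. We use the first-order reduction on the line [13].

**Theorem 2.4.** *For every short-range kernel there is a Cucker–Smale solution with $d=1$ and $x(0)=0$ such that $\|v(t)-v_\infty\|\ge c\,\kappa(t)$ for all $t>0$, where $c$ is an absolute constant.*

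*Proof.* Put $\bar g(\rho)=\int_\rho^\infty g$ and $\tilde g(s)=\int_0^sg(|u|)\,du$. Take $\Omega=[0,1]$ with Lebesgue measure, $x(0)=0$, and $v(0,\omega)=(2\omega-1)\bar g(0)$.

The quantity $v_1+\langle\tilde g(x_{12})\rangle_2$ is conserved. By comparison for the resulting scalar equation, $x(t,\cdot)$ is nondecreasing. Since $2\omega_1-1=\langle\operatorname{sgn}(\omega_1-\omega_2)\rangle_2$, we obtain
$$v_1=\langle\operatorname{sgn}(\omega_1-\omega_2)\,\bar g(r)\rangle_2.\tag{2.13}$$
Thus $\langle xv\rangle=\frac12\langle r\bar g(r)\rangle$, which is $o(t)$ because $r\le2\bar g(0)t$ and $\bar g(\infty)=0$. Theorem 2.3 now gives $v_\infty=0$ and $\|x(t)\|\le Ct\kappa(t)$, where we take $C\ge1$. By monotonicity,
$$x(t,3/4)-x(t,1/4)\le4\|x(t)\|\le X:=4Ct\kappa(t).$$

For $0<h\le1/4$, the mean of $x(t,\omega+h)-x(t,\omega)$ over $\omega\in[1/4,1/2]$ is therefore at most $4hX$. The function $\bar g$ is convex and nonincreasing, so (2.13) and Jensen's inequality give
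$$\|v\|\ge\langle(2\omega-1)v\rangle=\langle|\omega_1-\omega_2|\,\bar g(r)\rangle\ge\frac14\int_0^{1/4}h\,\bar g(4hX)\,dh=\frac{\Phi(X)}{192}.$$
By (1.9), $\Phi(t\kappa(t)/2)\ge\kappa(t)/2$. By (1.8), $\Phi(\lambda\ell)\ge\lambda^{-2}\Phi(\ell)$ for $\lambda\ge1$. Hence $\Phi(X)\ge c\,\kappa(t)$. ∎

### 2.4. Resolution into flocks for the Cucker–Smale model

Theorem 2.3 describes the population on the spatial scale $t$. We now describe it at bounded distances.

**Theorem 2.5.** *Let $g$ be positive and short-range, and let $(x,v)$ be a Cucker–Smale solution. Then $\Omega$ is the disjoint union of a measurable set $\Omega_0$ and an at most countable, possibly empty, family of sets $\Omega_j$, $j\ge1$, of positive measure, with the following properties.*

1. *For each $j\ge1$ there are a curve $c_j(t)$ and a vector $u_j=\lim c_j(t)/t$ such that $v_\infty=u_j$ on $\Omega_j$, and $x(t,\omega)-c_j(t)$ has a finite limit for every $\omega\in\Omega_j$.*
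2. *Different flocks separate: $|c_i(t)-c_j(t)|\to\infty$ for $i\ne j$.*
3. *The remainder disperses: for every $\rho>0$,*
$$\sup_{y\in\mathbb R^d}P\big(\omega\in\Omega_0:\ |x(t,\omega)-y|\le\rho\big)\to0 .$$

*Proof.* For a triple of labels, let $\Delta(t)$ be the diameter of $\{x_1,x_2,x_3\}$. The minimum in (2.3) equals $g(\Delta)$, so
$$\Big\langle\int_0^\infty g(\Delta)\big(|v_{12}|+|v_{13}|+|v_{23}|\big)\,dt\Big\rangle\le3Q(0).$$
Consider a triple for which the time integral is finite, and suppose that $\liminf\Delta<\rho<\infty$. Choose a time at which $\Delta<\rho$ and the remaining integral is less than $g(\rho+1)$. From then on $\Delta$ cannot reach $\rho+1$, so the three relative velocities are integrable. We have shown that, *for almost every triple, either all three relative positions converge or $\Delta\to\infty$.*

Write $\omega_1\sim\omega_2$ if $x_{12}(t)$ has a finite limit. This is a measurable equivalence relation. Let the $\Omega_j$, $j\ge1$, be its classes of positive measure, and let $\Omega_0$ be the rest. Let $c_j$ be the trajectory of an agent of $\Omega_j$ for which $x/t$ converges. This gives the first assertion.

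The dichotomy, applied to a triple in $\Omega_i\times\Omega_i\times\Omega_j$, gives the second assertion. Almost every triple in $\Omega_0^3$ has $\omega_1\not\sim\omega_2$, and hence $\Delta\to\infty$. The cube of the supremum in the third assertion is at most $P^{\otimes3}(\Omega_0^3\cap\{\Delta(t)\le2\rho\})$, which tends to zero. ∎

## 3. Mean-field limit and dimensionality reduction for all times

From now on we consider the Cucker–Smale model, with a kernel of either range. In this section, constants may depend on $g$ and on the radius $R$ in (1.7), but not on the dimensions, the label space, or time. For $0<\delta\le1$, put
$$\Theta(\delta):=\begin{cases}\delta,&g\text{ long-range},\\ \kappa\big(\log(e/\delta)\big),&g\text{ short-range}.\end{cases}$$
In both cases $\Theta(\delta)\to0$ as $\delta\to0$. The long-range stability and sampling estimates below are variants of those in [12, 14]. We include them so that the statements cover every kernel.

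### 3.1. From finite to infinite time

For $M\in\mathbb R^{k\times d}$, define the mean distortion $\Delta_M(u)=\big\langle\big||Mu_{12}|-|u_{12}|\big|\big\rangle$.

**Lemma 3.1.** *Suppose that $\dot x=v$ and $\dot v=-L[x]v+f$ in $\mathbb R^d$, with $|v_{12}(t)|\le V(t)$. Let $(y,w)$ be a Cucker–Smale solution in $\mathbb R^k$ with the same labels. Then*
$$\|(w-Mv)(t)\|\le\|(w-Mv)(0)\|+\int_0^t\Big(\operatorname{Lip}(g)V\big(2\|y-Mx\|+\Delta_M(x)\big)+G\Delta_M(v)+\|Mf\|\Big)ds .$$

*Proof.* The difference $u=w-Mv$ satisfies $\dot u=-L[y]u+(L[x]-L[y])Mv-Mf$. The two weights differ by at most $G$, and
$$\big\langle\big|g(|x_{12}|)-g(|y_{12}|)\big|\big\rangle\le\operatorname{Lip}(g)\big(2\|y-Mx\|+\Delta_M(x)\big).\tag{3.1}$$
Now use $|Mv_{12}|\le V+\big||Mv_{12}|-|v_{12}|\big|$ and (1.6). ∎

**Lemma 3.2.** *Let $0<\delta\le1\le C_0$, and let $V$ be as in (1.7). Suppose that continuous functions $A,B\ge0$ satisfy*
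$$B(t)\le C_0\delta+\int_0^tA,\qquad A(t)\le F(t):=C_0\delta+C_0\int_0^tV(s)\big(B(s)+(1+s)\delta\big)ds.\tag{3.2}$$
*If $g$ is short-range, suppose also that*
$$A(t)\le A(T)+C_0\big(\kappa(T)+1/T\big)\qquad\text{for all }t\ge T>0.\tag{3.3}$$
*Then $A(t)+B(t)/(1+t)\le C\Theta(\delta)$ for all $t$. Moreover $F(T_\delta)\le C\Theta(\delta)$, where $T_\delta=\infty$ for long-range kernels and $T_\delta=c\log(e/\delta)$ for short-range kernels. The constants depend only on $g,R,C_0$.*

*Proof.* Put $H(t)=C_0\delta+(1+t)\delta+\int_0^tF$. Since $F$ is nondecreasing and at least $C_0\delta$, we have
$$\dot F\le C_0VH,\qquad \dot H\le2F,\qquad H\le2(1+t)F .$$
For long-range kernels, $(1+t)V(t)$ is integrable, so $F\le C\delta$.

For short-range kernels, $F+H\le C\delta e^{\lambda t}$ for some $\lambda\ge1$. Choose $T_\delta=\log(e/\delta)/(2\lambda)$. Then $F(T_\delta)\le C\sqrt\delta$, and (3.3) gives, at all times,
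$$A\le C\big(\sqrt\delta+\kappa(T_\delta)+1/T_\delta\big).$$
Each term is at most $C\Theta(\delta)$, because $t\kappa(t)$ is nondecreasing. In both cases the bound for $B$ follows by integration. ∎

### 3.2. Stability in the Monge–Kantorovich–Rubinstein distance

Let $W_1$ be the transport distance for the norm $|x|+|v|$. Groups with slightly different velocities drift apart linearly, so we compare solutions after the rescaling $\pi_t(x,v)=(x/(1+t),v)$.

**Theorem 3.3.** *Let $\mu,\nu$ be compactly supported probability solutions of (1.2). Suppose that $\mu(0)$ is supported in $\{|x|\le R,\ |v|\le R\}$ and that $W_1(\mu(0),\nu(0))\le\delta\le1$. Then*
$$\sup_{t\ge0}W_1\big(\pi_t\#\mu(t),\pi_t\#\nu(t)\big)\le C\,\Theta(\delta).$$
*In particular, if the empirical measures of (1.1) converge to $\mu(0)$ in $W_1$ at time zero, their rescalings converge uniformly on $[0,\infty)$.*

*Proof.* Use an optimal coupling of $\mu(0)$ and $\nu(0)$ as the label space, and let $(x,v)$ and $(y,w)$ be the two solutions. Put $A=\|w-v\|$ and $B=\|y-x\|$. Lemma 3.1 with $M=I$ and $f=0$ gives (3.2). Theorem 2.3, applied to both solutions, gives (3.3), since $\|y(0)\|\le R+1$. Apply Lemma 3.2. ∎

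### 3.3. Random projection, sampling, and recovery

We require only that the random matrix $M\in\mathbb R^{k\times d}$ satisfy
$$\mathbb E\big||M\xi|-|\xi|\big|\le\delta|\xi|\qquad\text{for every fixed }\xi\in\mathbb R^d.\tag{3.4}$$
For independent centered Gaussian or symmetric Bernoulli entries of variance $1/k$, and for $|\xi|=1$, the variable $|M\xi|^2$ has mean $1$ and variance at most $2/k$. Hence (3.4) holds with $\delta=\sqrt{2/k}$.

**Theorem 3.4.** *Let $(x,v)$ be a Cucker–Smale solution in $\mathbb R^d$ with $|x(0)|,|v(0)|\le R$, and let $M$ satisfy (3.4) with $0<\delta\le1$. Retain either all the agents, or a sample of $n\ge\delta^{-2}$ labels drawn from $P$ independently of each other and of $M$. Let $(y,w)$ be the Cucker–Smale solution in $\mathbb R^k$ for the retained agents, with initial data $(Mx(0),Mv(0))$. Then, with norms averaged over the retained agents,*
$$\sup_{t\ge0}\ \mathbb E\Big[\|w(t)-Mv(t)\|+\frac{\|y(t)-Mx(t)\|}{1+t}\Big]\le C\,\Theta(\delta).\tag{3.5}$$
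*Furthermore, let $v^\#$ solve the linear equation $\dot v^\#=-L[y]v^\#$ with $v^\#(0)=v(0)$. Then, with $T_\delta$ as in Lemma 3.2,*
$$\sup_{t\ge0}\ \mathbb E\big\|v^\#(\min\{t,T_\delta\})-v(t)\big\|\le C\,\Theta(\delta).\tag{3.6}$$

*Proof.* We use the synchronous coupling of propagation of chaos [23]. On the retained labels, the original trajectories satisfy $\dot v=-L[x]v+f$, where $L[x]$ now averages over these labels.

If all agents are retained, then $f=0$. Otherwise $f$ is a Monte Carlo error. Conditionally on one sampled label, the other $n-1$ interaction terms are independent, have the correct mean, and are bounded by $GV(t)$. The self-interaction is zero. The mean square error is therefore at most $G^2V(t)^2/n$. In both cases $\mathbb E\|f(t)\|\le G\delta V(t)$.

The original trajectories are independent of $M$, so (3.4) gives
$$\mathbb E\Delta_M(x(t))\le2R(1+t)\delta,\qquad \mathbb E\Delta_M(v(t))\le\delta V(t),\qquad \mathbb E\|Mf(t)\|\le2G\delta V(t).$$
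By Lemma 3.1, the functions $A=\mathbb E\|w-Mv\|$ and $B=\mathbb E\|y-Mx\|$ satisfy (3.2).

For short-range kernels, apply Theorem 2.3 to $(x,v)$ and to each realization of $(y,w)$. Since $\mathbb E|M\xi|\le2|\xi|$ and $\mathbb E\|y(0)\|\le2R$, we obtain, for $t\ge T$,
$$\mathbb E\|w(t)-w(T)\|+\mathbb E\|M(v(t)-v(T))\|\le C\big(\kappa(T)+1/T\big).$$
This gives (3.3), and Lemma 3.2 proves (3.5).

Finally, $u=v^\#-v$ satisfies $\dot u=-L[y]u+(L[x]-L[y])v-f$. By (1.6) and (3.1), $\mathbb E\|u(t)\|\le CF(t)$. This proves (3.6) up to time $T_\delta$, and Theorem 2.3 covers later times. ∎

*Remark 2.* For long-range kernels, accuracy $\varepsilon$ is reached with $k,n=O(\varepsilon^{-2})$. If $\int g(r)r^2dr<\infty$, it is reached with $k,n\le\exp(C\varepsilon^{-3/2})$. The initial measure need not concentrate near a low-dimensional set. With $M=I$, the theorem is propagation of chaos, uniform in time. The recovery (3.6) needs no sparsity: it applies an $n\times n$ matrix, computed from the reduced simulation, to the initial velocities.

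### 3.4. Pattern formation in high dimension

For short-range kernels, Theorems 2.3 and 3.4 provide a rigorous stopping rule. If all agents are retained and $t\ge1$, then
$$\mathbb E\big|\langle|w_{12}(t)|\rangle-Q(\infty)\big|\le C\big(\Theta(\delta)+\kappa(t)\big).$$
Thus one reduced simulation of prescribed length estimates the final distance from consensus.

In [11], the robustness of flocking under projection is attributed heuristically to its dependence on the initial variances
$$\Lambda=\tfrac12\langle|x_{12}(0)|^2\rangle,\qquad \Gamma=\tfrac12\langle|v_{12}(0)|^2\rangle .$$
For normalized product data we can make this dependence explicit.

**Corollary 3.5.** *Let $g$ be short-range. Suppose that the $2d$ coordinates of $(x(0),v(0))$ are independent under $P$ and bounded by $R/\sqrt d$, and that $\langle v(0)\rangle=0$. Then*
$$\Big\|v_\infty-\Big(1-\int_0^\infty g\big(\sqrt{2\Lambda+2s^2\Gamma}\big)\,ds\Big)_+v(0)\Big\|\le C\,\Theta(d^{-1/2}).$$

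*Proof.* Put $\varrho(s)=\sqrt{2\Lambda+2s^2\Gamma}$. For $s\ge0$, the variable $|x_{12}(0)+sv_{12}(0)|^2$ has mean $\varrho(s)^2$. It is a sum of independent terms in $[0,b]$, where $b=4R^2(1+s)^2/d$, so its variance is at most $b\varrho(s)^2$. Hence
$$\big\langle\big||x_{12}(0)+sv_{12}(0)|-\varrho(s)\big|\big\rangle\le2R(1+s)/\sqrt d.\tag{3.7}$$
Let $\ddot s=-g(\varrho(s))\dot s$, with $s(0)=0$ and $\dot s(0)=1$. Then $\dot s=1-\int_0^sg(\varrho)$ is positive and tends to the factor in the statement.

By (3.7), the pair $\tilde x=x(0)+sv(0)$, $\tilde v=\dot s\,v(0)$ satisfies the equation in Lemma 3.1 with $\|f(t)\|\le C(1+t)/\sqrt d$. Thus (3.2) holds for $A=\|v-\tilde v\|$, $B=\|x-\tilde x\|$, and $\delta=d^{-1/2}$.

The two agents $\pm\frac12(\sqrt{2\Lambda},s(t)\sqrt{2\Gamma})\in\mathbb R^2$ solve (1.1). Theorem 2.3 therefore bounds $\sqrt\Gamma\,|\dot s(t)-\dot s(T)|$ by $C(\kappa(T)+1/T)$ for $t\ge T$. Since $\|v(0)\|\le\sqrt\Gamma$, this bound and Theorem 2.3 for $(x,v)$ give (3.3). Apply Lemma 3.2 and let $t\to\infty$. ∎

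## 4. The cost of an infinite time horizon

On a bounded time interval, the errors in Section 3 are $O(\delta)$. We now show that no power of $\delta$ is valid for all times and all kernels. In the example, four agents pass slowly along the edge of the interaction range of a fifth, and amplify its displacement exponentially.

**Theorem 4.1.** *Let $g(r)=5(1-r^2)_+$, $N=5$, $d\ge3$, and $R=1$. There is $c>0$ with the following properties.*

1. *For every sufficiently small $\delta$, there are two solutions as in Theorem 3.3 such that*
$$\sup_tW_1\big(\pi_t\#\mu(t),\pi_t\#\nu(t)\big)\ge c\,\big(\log(1/\delta)\big)^{-11}.$$
2. *For every sufficiently large $k$, there is a solution whose Gaussian projection, with all agents retained, satisfies*
$$\sup_t\mathbb E\|w(t)-Mv(t)\|\ge c\,(\log k)^{-11}.$$

*Proof.* Let $\eta$ be small, and put $\delta=e^{-1/\eta}$ and $\alpha=\sqrt{1-4\eta^6}$. Place four outer agents at $\pm\alpha e_1$ and $\pm\alpha e_2$, with respective velocities $\pm\eta^8e_2$ and $\pm\eta^8e_1$. The central agent starts at rest. In the first solution it starts at $\eta^3e_3$, and it stays there by symmetry. In the second it starts at $\eta^3e_3+\delta(e_1+e_2)$. The initial distance in $W_1$ is at most $\delta$.

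*Reduction.* Consider the second solution. All velocities remain in the plane spanned by $e_1,e_2$. Let $S$ be the reflection exchanging these two vectors. By symmetry, the planar positions of the outer agents relative to the central one are $\pm p-s$ and $S(\pm p-s)$, where $p(0)=\alpha e_1$ and $s(0)=\delta(e_1+e_2)$. In this proof, $s_1,s_2$ denote the coordinates of $s$.

Put $h=1-\eta^6-|p|^2-|s|^2$. As long as $h>2|p\cdot s|$ and the outer agents are at mutual distances greater than $1$, system (1.1) reads
$$\ddot p=-h\dot p+2(p\cdot s)\dot s,\qquad \ddot s=(3I+2S)\big(2(p\cdot s)\dot p-h\dot s\big).$$
Set $\tau=\eta^4t$ and $b=\eta^{-8}\dot p$, and let primes denote derivatives in $\tau$. Then
$$p'=\eta^4b,\qquad b'=-\eta^{-4}hb+2\eta^{-8}(p\cdot s)s',\qquad s''=(3I+2S)\big(2(p\cdot s)b-\eta^{-4}hs'\big),\tag{4.1}$$
with $b(0)=e_2$ and $s'(0)=0$.

*Growth.* Put $m=|s|+|s'|$ and $u=2s_1+s_1'$. Let $[0,\tau_*]\subset[0,1/\eta]$ be the maximal interval on which the solution of (4.1) satisfies
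$$\eta^6\le h\le4\eta^6,\qquad m\le12u,\qquad m\le\eta^7.\tag{4.2}$$
On this interval $|p|\le1$. Integrating the equations for $b$ and $p$ gives
$$b=\gamma e_2+O(\eta^5),\qquad p=\alpha e_1+\vartheta e_2+O(\eta^8),$$
where $1-4\eta\le\gamma\le1$ and $0\le\vartheta\le\eta^3$. Thus $h=3\eta^6-\vartheta^2+O(\eta^8)$, and the first condition in (4.2) holds strictly. The geometric conditions used to derive (4.1) hold as well. Moreover,
$$s''=s_1(4e_1+6e_2)+O(\eta u),\qquad u'=2u+O(\eta u)\ge u.\tag{4.3}$$
It follows that $u\ge2\delta e^\tau$ and $u(\tau_0)\le e^{\tau_0-\tau}u(\tau)$ for $\tau_0\le\tau$. Solving $s_1'+2s_1=u$ gives
$$0\le s_1\le\min\{u/2,\ \delta+u/3\}.$$
Hence $0\le s_1'\le u$ and $|s_2''|\le4u$, and by integration $|s_2'|\le4u$ and $|s_2|\le5u$. So $m\le11u$, and the second condition in (4.2) also holds strictly.

Since $m\ge u/2\ge\delta e^\tau$, we must have $\tau_*<1/\eta$ and $m(\tau_*)=\eta^7$. At this time $u\ge\eta^7/12$ and $s_1'\ge u/3-2\delta$. By (4.3), also $s_2'\ge-O(\eta u)$. Therefore $s_1'+s_2'\ge u/4$.

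The total momentum is zero, so at time $t_*=\eta^{-4}\tau_*$ the central agent has velocity
$$v_*=\tfrac25\eta^4(s_1'+s_2')(e_1+e_2),\qquad |v_*|\asymp\eta^{11}.$$
The outer agents have speeds of order $\eta^8$. Testing the two solutions against the $1$-Lipschitz function $(|v_*|-|v|)_+$ shows that their distance at time $t_*$ is at least $|v_*|/5$. This proves the first assertion.

*Projection.* Take $\eta=1/\log k$, so that $\delta=1/k$. Let $\Sigma$ be the linear map which sends $e_3$ to $e_3+\delta\eta^{-3}(e_1+e_2)$ and fixes the other basis vectors. It maps the first initial datum to the second.

The matrix $M\Sigma$ differs from $M$ by a shift of its third column by $\delta\eta^{-3}M(e_1+e_2)$. Conditioning on the other columns shows that the total variation distance between their laws is $O(\sqrt k\,\delta\eta^{-3})=o(1)$. Hence the event that the projected central agent has speed greater than $|v_*|/4$ at time $t_*$ has the same probability for the two data, up to $o(1)$.

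If this probability is at least $1/2$ for the first datum, then the expected error for that datum is at least $c|v_*|$, since its central agent is at rest. Otherwise we use the second datum. We have $|Mv_*|\ge|v_*|/2$ with probability $1-o(1)$, so its central agent has error at least $|v_*|/4$ with probability at least $1/2-o(1)$. In both cases the second assertion follows. ∎

*Remark 3.* For this kernel, the worst-case modulus of stability lies between $c(\log\frac1\delta)^{-11}$ and $C(\log\frac1\delta)^{-2/3}$. The Gaussian embedding dimension needed for accuracy $\varepsilon$ at all times is therefore $\exp(\varepsilon^{-q})$ with $q$ between $1/11-o(1)$ and $3/2+o(1)$. We have not determined the exact exponent. We also do not know whether a power modulus holds for the particular kernels $G(1+r^2)^{-\beta}$, since the example uses the vanishing of $g$ at a finite distance.
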